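\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}{Conjecture}
\renewcommand{\thecnj}{\Alph{cnj}}
\newtheorem{thmmain}{Theorem}
\newtheorem{cormain}[thmmain]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn-nn}{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Coh{\operatorname{Coh}}
\def\Perf{\operatorname{Perf}}
\def\oc{\operatorname{oc}}
\def\ind{\operatorname{ind}}
\def\genus{\operatorname{genus}}
\def\rep{\operatorname{rep}}
\def\rank{\operatorname{rank}}
\def\Irr{\operatorname{Irr}}
\def\Sym{\operatorname{Sym}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
\def\re{\operatorname{Re}}
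\def\Db{{\mathcal D}^{\mathrm b}}
\def\calA{{\mathcal A}}
\def\calB{{\mathcal B}}
\def\calE{{\mathcal E}}
\def\calF{{\mathcal F}}
\def\calO{{\mathcal O}}
\def\calT{{\mathcal T}}
\def\calV{{\mathcal V}}
\def\calY{{\mathcal Y}}
\def\bbZ{{\mathbb Z}}
\def\bbP{{\mathbb P}}
\def\bbQ{{\mathbb Q}}
\def\bbC{{\mathbb C}}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\om{\omega}
\def\ze{\zeta}
\def\ox{\otimes}
\numberwithin{equation}{section}

\title[A criterion on curves and toric counterexamples]{The Polishchuk--Van den Bergh conjecture: a complete criterion on curves and toric counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pan has shown that Conjecture A of Polishchuk and Van den Bergh fails
for certain $S_3$ actions on curves of genus $6h-3$. We determine all
actions on smooth curves for which it holds. If $e_i$ are the inertia
orders, the condition is that every nonidentity fixed quotient has at
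most $\sum_i\lfloor e_i/2\rfloor+\ep$ points. Here $\ep=1$ if the
quotient is $\bbP^1$, the curve has genus at least two and at most
three $e_i$ are even, and $\ep=0$ otherwise. In particular, projective
counterexamples exist exactly in genus three and in genus at least
five. We also compute the largest number of completely orthogonal
exceptional objects on every orbifold curve. Finally, we show that the
conjecture fails on a smooth projective toric variety of every
dimension at least two.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

We work over $\bbC$, and functors between triangulated categories are
exact and $\bbC$-linear. If a finite group $G$ acts on a variety $X$,
then $\Db_G(X)$ is the bounded derived category of equivariant coherent
sheaves. An element $g\in G$ has fixed locus $X^g$, centralizer $C_G(g)$
and conjugacy class $[g]$. We call $X^g/C_G(g)$ its fixed quotient.

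The Hochschild homology of $\Db_G(X)$ is a direct sum indexed by the
conjugacy classes of $G$. The following categorical lift of this sum
was proposed in \cite[Conjecture~A]{PV}.

\begin{cnj}[Polishchuk--Van den Bergh]\label{conj}
Suppose that a finite group $G$ acts effectively on a smooth
quasiprojective variety $X$ and that all fixed quotients are smooth.
Then $\Db_G(X)$ has a semiorthogonal decomposition whose components
$\calA_{[g]}$ are indexed by the conjugacy classes and satisfy
$\calA_{[g]}\simeq\Db(X^g/C_G(g))$.
\end{cnj}

It has been verified for many linear actions of reflection groups
\cite{PV,Krug,IN}, and it is false without effectivity \cite{BGLL}.

Let $X=C$ be a smooth connected curve. Put $Y=C/G$, let
$e_1,\ldots,e_b$ be the inertia orders at the branch points, and set
\[
 \si=\sum_{i=1}^b\left\lfloor\frac{e_i}2\right\rfloor,\qquad
 k=\#\{i\mid e_i\text{ is even}\},\qquad
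 n_g=\#\bigl(C^g/C_G(g)\bigr)\quad(g\ne1).
\]
Polishchuk decomposed $\Db_G(C)$ into $\Db(Y)$ and the expected number
of exceptional objects \cite[Theorem~1.2]{Polishchuk}. Pan \cite{Pan}
observed that the conjecture asks for more, because the $n_g$ objects
attached to one class must be orthogonal in both directions. He proved
that $n_g\leq\si$ is necessary when $Y$ is projective of positive genus,
and deduced counterexamples with $G=S_3$ on curves of genus $6h-3$.
He also characterized the actions that admit a decomposition with
$\Perf(Y)$-linear embeddings. These results leave open which actions
satisfy the conjecture itself, and they give no counterexample with
quotient $\bbP^1$.

Our first main result settles the question for all curves. It assumes
nothing about the genus, projectivity or linearity.

\begin{thmmain}\label{thm:main}
Let a finite group $G$ act effectively on a smooth connected
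quasiprojective curve $C$. Put
\[
 \ep=\begin{cases}
 1&\text{if }Y\simeq\bbP^1,\ \genus(C)\geq2\text{ and }k\leq3,\\
 0&\text{otherwise.}
 \end{cases}
\]
The following conditions are equivalent:
\begin{enumerate}
\item Conjecture~\ref{conj} holds for the action;
\item for every $g\ne1$ there is a fully faithful functor
      $\Db(C^g/C_G(g))\to\Db_G(C)$;
\item $n_g\leq\si+\ep$ for every $g\ne1$.
\end{enumerate}
\end{thmmain}

The term $\ep$ reflects a new kind of decomposition. When $n_g=\si+1$,
the identity component cannot be the pullback of $\Db(Y)$. We replace
it by a different copy of $\Db(\bbP^1)$, constructed from
representations of three binary polyhedral groups.

The criterion determines the genera and the groups that occur in
counterexamples. Recall that $g\in G$ is \emph{rational} if it is
conjugate to every generator of $\langle g\rangle$.

\begin{cormain}\label{cor:main}
Consider effective actions on smooth connected projective curves.
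\begin{enumerate}
\item Conjecture~\ref{conj} has a counterexample of genus $\gamma$ if and
only if $\gamma=3$ or $\gamma\geq5$. Those of genus three are precisely
the $S_3$ actions with elliptic quotient.
\item A finite group occurs in a counterexample if and only if it has a
nonidentity rational element of odd order.
\item The conjecture holds for every action with quotient $\bbP^1$ and
inertia orders $(2,3,7)$. In particular, it holds for every Hurwitz
curve with its full automorphism group.
\end{enumerate}
\end{cormain}

The necessity of condition (3) in Theorem~\ref{thm:main} rests on the
following invariant from \cite{Pan}.

\begin{dfn-nn}
A \emph{block} in a triangulated category $\calT$ is a finite set of
exceptional objects such that $\RHom(E,F)=0$ for any two distinct
members $E,F$. The \emph{orthogonal capacity} $\oc(\calT)$ is the
supremum of the sizes of blocks.
\end{dfn-nn}

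Pan computed the capacity for quotients of positive genus. Over
$\bbP^1$ he treated the types $(2,\ldots,2)$ with $b\geq4$, $(2,3,3)$,
$(2,3,4)$ and $(2,3,5)$, and asked for the others
\cite[Section~6, Question~(1)]{Pan}. Our second main result answers
this question. It applies to every orbifold curve, and in particular
to $[C/G]$.

\begin{thmmain}\label{thm:capacity}
Let $\calY$ be an orbifold curve with coarse curve $Y$ and weights
$e_1,\ldots,e_b\geq2$. Then
\[
 \oc\bigl(\Db(\calY)\bigr)=
 \begin{cases}
 \si+1&\text{if }Y\simeq\bbP^1,\text{ and either }k=0
        \text{ or }k\leq3\leq b,\\
 \si&\text{otherwise.}
 \end{cases}
\]
\end{thmmain}

For example, the types $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ have
capacities $4$, $6$ and $6$. For the upper bound we send a block to a
set of orthogonal real roots of a star-shaped graph. The corresponding
reflections generate a finite group, which lies in a finite parabolic
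subgroup of the Weyl group. An integrality argument then produces a
subgraph of type $mA_1$ or $D_4+(m-4)A_1$. The three leaves of $D_4$
account for the condition $k\leq3$.

By Corollary~\ref{cor:main}, no projective rational curve carries a
counterexample. Our third main result shows that this is special to
dimension one.

\begin{thmmain}\label{thm:toric}
For every $n\geq2$ there is a smooth projective toric variety $X$ of
dimension $n$ with an effective $S_3$ action such that:
\begin{enumerate}
\item all fixed quotients are smooth;
\item for a three-cycle $r$, there is no fully faithful functor
      \[
      \Db\bigl(X^r/C_{S_3}(r)\bigr)\longrightarrow\Db_{S_3}(X).
      \]
\end{enumerate}
\end{thmmain}

Here the obstruction is the positive index of a Hermitian form obtained
from the Euler pairing and a complex parameter. As in \cite{Pan}, the
offending fixed quotient is disconnected. Our examples therefore do not
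contradict the weaker formulation by connected components discussed in
\cite[Section~3]{Pan}.

Section~\ref{sec:insertion} constructs blocks by raising the weights of
an orbifold curve. Section~\ref{sec:capacity} proves
Theorem~\ref{thm:capacity}. In Section~\ref{sec:blocks} we find all
block sizes that can occur together with $\Db(Y)$, and in
Section~\ref{sec:criterion} we deduce Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. Section~\ref{sec:toric}, which can be read
independently, proves Theorem~\ref{thm:toric}. Two questions are stated
in Section~\ref{sec:questions}.

\subsection*{Conventions}
In a semiorthogonal decomposition $\langle\calA_1,\ldots,\calA_p\rangle$
there are no morphisms from right to left. A block of size $n$ generates
a subcategory equivalent to $\Db(\bbC^n)$, the derived category of $n$
points, and we use the same symbol for the block and this subcategory.
Any partition of a block refines a decomposition in which it occurs.
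The Euler pairing is denoted by $\chi$. We use mutations of exceptional
collections freely. We also use the fact that an exceptional pair
$(A,B)$ with $\RHom(A,B)=\bbC^2$ generates the derived category of the
Kronecker quiver, which is equivalent to $\Db(\bbP^1)$.

\section{Orbifold curves and insertion of weights}
\label{sec:insertion}

An \emph{orbifold curve} $\calY$ is the root stack of a smooth connected
quasiprojective curve $Y$, with orders $e_1,\ldots,e_b\geq2$ at distinct
points $y_1,\ldots,y_b$. These orders are the \emph{weights}; all other
points have weight one. For an effective action on a smooth connected
curve, $[C/G]$ is the orbifold curve over $C/G$ whose weights are the
inertia orders. When $Y=\bbP^1$, the category $\Coh(\calY)$ is that of a
weighted projective line \cite{GL}. We define $\si$ and $k$ as in the
introduction and put
\[
 N=\sum_i(e_i-1),\qquad\text{so that}\qquad
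 N-\si=\si-k=\sum_i\left\lfloor\frac{e_i-1}2\right\rfloor.
\]

\subsection{Consecutive simple sheaves}
Finite-length sheaves over a point of weight $e$ are finite-length
$\bbZ/e\bbZ$-graded modules over $\bbC[[t]]$, where $\deg t=1$, and this
identification preserves Ext. Let $R_j$ be the free module with
generator in degree $j$, and let $S_j$ be its simple quotient. For
$1\leq u\leq v<e$, let $M_{[u,v]}$ be the cokernel of
$t^{v+1-u}:R_{v+1}\to R_u$. Its composition factors are
$S_u,\ldots,S_v$. For a second interval $I\subset[1,e-1]$, this
resolution gives
\begin{equation}\label{eq:interval}
 \RHom(M_{[u,v]},M_I)=
 \begin{cases}
 \bbC&u\in I,\ v+1\notin I,\\
 \bbC[-1]&u\notin I,\ v+1\in I,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lem}\label{lem:arm}
Let $1\leq l<e$, and let $\calB$ be the triangulated subcategory
generated by $S_1,\ldots,S_l$. Then $\calB\simeq\Db(\rep A_l)$. Moreover
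$\calB=\langle\calE,\calF\rangle$ for blocks of sizes
$\lfloor l/2\rfloor$ and $\lceil l/2\rceil$. The sheaf $M_{[1,l]}$
belongs to $\calF$, and all other members of the two blocks are
iterated extensions of $S_2,\ldots,S_l$.
\end{lem}
\begin{proof}
By \eqref{eq:interval}, the sheaves $M_{[1,l]},\ldots,M_{[1,1]}$ form a
strong exceptional collection generating $\calB$, with Hom spaces
spanned by the quotient maps. This proves the first assertion. For the
second, take as members of $\calE$ and $\calF$ the sheaves
\[
 E_j=M_{[j+1,\,l+1-j]}\quad(1\leq j\leq\lfloor l/2\rfloor),\qquad
 F_j=M_{[j,\,l+1-j]}\quad(1\leq j\leq\lceil l/2\rceil).
\]
Within each family the intervals are nested and have different
endpoints. Each family is therefore a block by \eqref{eq:interval}.
The interval of $E_i$ is invariant under $x\mapsto l+2-x$, so it
contains both or neither of $j$ and $l+2-j$. Hence $\RHom(F_j,E_i)=0$.
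Finally, the sequence $F_1,E_1,F_2,E_2,\ldots$ loses one composition
factor at each step and ends with a simple sheaf. Thus it generates
all of $S_1,\ldots,S_l$.
\end{proof}

\subsection{Insertion}
Let $T'_1,\ldots,T'_m$ be pairwise nonisomorphic simple sheaves on an
orbifold curve $\calY'$, and let $l_1,\ldots,l_m$ be positive integers.
For each $u$, add $l_u$ to the weight of the point supporting $T'_u$.
We say that the resulting orbifold curve $\calY$ is obtained by
\emph{inserting length $l_u$ at $T'_u$}. An instruction to insert length
zero is to be ignored. The next lemma is the reduction of weights of
Geigle and Lenzing \cite[Section~9]{GLperp}, in the form we need.

\begin{lem}\label{lem:insert}
There are a fully faithful functor $\iota:\Db(\calY')\to\Db(\calY)$ and
a decomposition
\[
 \Db(\calY)=\langle\iota\Db(\calY'),\calB_1,\ldots,\calB_m\rangle.
\]
The $\calB_u$ are pairwise completely orthogonal, and $\calB_u$ is
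generated by consecutive simple sheaves $S_{u,1},\ldots,S_{u,l_u}$ as in
Lemma~\ref{lem:arm}. For a vector bundle $V$ on $\calY'$,
\begin{equation}\label{eq:attach}
 \RHom(\iota V,S_{u,1})=\Hom(V,T'_u),\qquad
 \RHom(\iota V,S_{u,j})=0\quad(j\geq2).
\end{equation}
\end{lem}
\begin{proof}
The constructions at different points are independent, so we describe
the one at a single point $y$. Near a point $y$ of weight $e$, a coherent
sheaf on the root stack is equivalent to a parabolic sheaf \cite{BV}.
This is a sequence
\[
 \cdots\longrightarrow F_j\longrightarrow F_{j+1}\longrightarrow\cdots,
 \qquad F_{j+e}=F_j(y),
\]
of coherent sheaves on the coarse curve in which any $e$ consecutive maps
compose to the canonical map. After completion, $F_j$ is the part of
degree $j$ and the maps are multiplication by $t$. Vector bundles are
the sequences with torsion-free terms, and for them
\begin{equation}\label{eq:fibre}
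 \RHom(V,S_j)=\operatorname{coker}(V_{j-1}\to V_j)^\vee.
\end{equation}

If $T'_u$ has degree $j$, let $\iota$ replace the term $F_j$ in each
period by $l_u+1$ copies joined by identity maps. Let $q$ be the functor
in the opposite direction that deletes the first $l_u$ of these $l_u+1$
positions, for every $u$. A morphism to a constant string is determined
by its last component, so $q$ is left adjoint to $\iota$. Both functors
are exact and $q\iota=\mathrm{id}$. On derived categories $\iota$ is
therefore fully faithful, and
$\Db(\calY)=\langle\iota\Db(\calY'),\ker q\rangle$.

The kernel of $q$ is generated by the simple sheaves at the deleted
positions. Call them $S_{u,1},\ldots,S_{u,l_u}$. Different strings of
deleted positions are separated by retained positions, so they are
completely orthogonal by \eqref{eq:interval}. Formula \eqref{eq:attach}
follows from \eqref{eq:fibre}.
\end{proof}

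Taking $\calY'=Y$ recovers the decomposition of \cite{Polishchuk}:
\begin{equation}\label{eq:standard}
 \Db(\calY)=\Bigl\langle\Db(Y),\ \bigoplus_i\Db(\rep A_{e_i-1})\Bigr\rangle.
\end{equation}

\subsection{Polyhedral quotients}
We now insert weights into $\calY'=[\bbP^1/\Gamma]$, where $\Gamma$ is
one of the following subgroups of $\mathrm{PGL}_2$:
\[
\begin{array}{c|c|c|c}
 \Gamma&\text{weights of }\calY'&\si(\calY')&|\Irr\Gamma|\\\hline
 1&\text{none}&0&1\\
 (\bbZ/2)^2&(2,2,2)&3&4\\
 \text{dihedral of order }8&(2,2,4)&4&5\\
 S_4&(2,3,4)&4&5
\end{array}
\]
After conjugating $\Gamma$, the three weighted points can be any three
points of the coarse line. Let $\widetilde\Gamma$ be the preimage of
$\Gamma$ in $\mathrm{SL}_2$. Call an irreducible representation of
$\widetilde\Gamma$ \emph{odd} if $-1$ acts nontrivially on it. The
equivariant form of Beilinson's decomposition
$\Db(\bbP^1)=\langle\calO,\calO(1)\rangle$ is
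\begin{equation}\label{eq:beilinson}
 \Db(\calY')=\langle\calE',\calV\rangle,\qquad
 \calE'=\{\rho\ox\calO\mid\rho\in\Irr\Gamma\},\quad
 \calV=\{\rho\ox\calO(1)\mid\rho\text{ odd}\};
\end{equation}
see \cite{Kirillov}. Both $\calE'$ and $\calV$ are blocks by Schur's
lemma.

Call an insertion \emph{balanced} if at most one length is odd over each
point of even weight in $\calY'$, and no length is odd over any other
point. In that case $\si(\calY)=\si(\calY')+\sum_u\lfloor l_u/2\rfloor$.

\begin{prp}\label{prop:three}
Let $\calY$ be obtained from one of these four curves $\calY'$ by a
balanced insertion. Then
\[
 \Db(\calY)=\langle\calE,\iota\calV,\calF\rangle,
\]
where $\calE$ and $\calF$ are blocks and $|\calE|=\si+1$. The block
$\calF$ has members $T_1,\ldots,T_m$ with
\[
 \RHom(\iota V,T_u)=\Hom(V,T'_u)\qquad(V\in\calV),
\]
and its other members are completely orthogonal to $\iota\calV$.
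\end{prp}
\begin{proof}
Write $\calB_u=\langle\calE_u,\calF_u\rangle$ as in Lemma~\ref{lem:arm},
and let $T_u\in\calF_u$ be the sheaf $M_{[1,l_u]}$. By
\eqref{eq:attach}, all other members of $\calE_u$ and $\calF_u$ are
completely orthogonal to $\iota\calE'$ and $\iota\calV$, while $T_u$ has
the stated Hom spaces. We may thus take
$\calE=\iota\calE'\cup\bigcup_u\calE_u$ and $\calF=\bigcup_u\calF_u$.
The table gives
$|\calE|=\si(\calY')+1+\sum_u\lfloor l_u/2\rfloor=\si+1$.
\end{proof}

\section{Orthogonal capacity}
\label{sec:capacity}

We first prove a lemma on root lattices and then deduce
Theorem~\ref{thm:capacity}.

\subsection{Orthogonal real roots}
Let $\Delta$ be a finite simple graph. Its root lattice $\Lambda$ has a
basis $\alpha_v$ indexed by the vertices. The pairing
$(\alpha_v,\alpha_w)$ is $2$ for $v=w$, is $-1$ for adjacent vertices,
and is $0$ otherwise. The reflections in the $\alpha_v$ generate a
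Coxeter group $W$, and the real roots are the $W$-translates of the
$\alpha_v$. For a set $I$ of vertices, $W_I$ and $\Lambda_I$ denote the
corresponding subgroup and sublattice. We need two standard facts.
\begin{enumerate}
\item[(a)] Every finite subgroup of $W$ is conjugate to a subgroup of a
finite $W_I$ (Tits; see \cite[Theorem~4.5.3]{BB}).
\item[(b)] In a finite root system, a subspace spanned by roots is
conjugate under the Weyl group to the span of a set of simple roots
\cite[VI, \S1.7, Proposition~24]{Bourbaki}.
\end{enumerate}
Recall also that when $W_I$ is finite, its roots are exactly the vectors
of square $2$ in $\Lambda_I$.

\begin{lem}\label{lem:roots}
Let $\beta_1,\ldots,\beta_m$ be pairwise orthogonal real roots, and let
$L$ be the sublattice they span. If the torsion subgroup of $\Lambda/L$
is cyclic, then $\Delta$ has an induced subgraph of type $mA_1$ or
$D_4+(m-4)A_1$.
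\end{lem}
\begin{proof}
The reflections in the $\beta_a$ commute. By (a), we may assume that they
lie in a finite $W_I$. Every $w\in W_I$ satisfies $wx-x\in\Lambda_I$ for
all $x$. Taking $w$ to be the reflection in $x=\beta_a$ shows that
$\beta_a\in\Lambda_I$. By (b), we may assume further that
$\bbQ L\cap\Lambda=\Lambda_J$ for a set $J\subset I$ of $m$ vertices.

The group $\Lambda_J/L$ is cyclic by hypothesis. Since $\Lambda_J$ pairs
integrally with each $\beta_a$, it lies in $\frac12L$. Hence the index
of $L$ in $\Lambda_J$ is one or two. If it is one, the only roots of
$\Lambda_J$ are the $\pm\beta_a$, and $J$ has type $mA_1$.

If it is two, some simple root of $\Lambda_J$ lies outside $L$. It has
the form $\frac12\sum_ac_a\beta_a$, where the integers $c_a$ are not all
even and $\sum_ac_a^2=4$. After renumbering and changing signs it is
$\frac12(\beta_1+\beta_2+\beta_3+\beta_4)$. Together with $L$ this vector
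generates the root lattice $D_4\oplus A_1^{m-4}$. So $J$ has type
$D_4+(m-4)A_1$.
\end{proof}

\subsection{The star-shaped graph}
Suppose that $Y=\bbP^1$. Let $\Delta$ be the star with centre $*$ and
$b$ arms, the $i$th arm having vertices $(i,1),\ldots,(i,e_i-1)$ in order
from the centre. There is an identification
\begin{equation}\label{eq:kzero}
 K_0(\calY)=\Lambda\oplus\bbZ\delta
\end{equation}
in which $\alpha_*=[\calO]$, the $\alpha_{i,j}$ are the classes of
$e_i-1$ consecutive simple sheaves over $y_i$, and $\delta$ is the class
of a point of weight one. The form $\chi(x,y)+\chi(y,x)$ has $\delta$ in
its radical and restricts to the pairing of $\Lambda$. Crawley-Boevey
proved that the class of an indecomposable sheaf projects to zero or to
a root of the Kac--Moody algebra of $\Delta$; see
\cite[Section~1, Theorem~1]{CB} for these statements. The category
$\Coh(\calY)$ is hereditary, so an exceptional object is a shift of an
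indecomposable sheaf. Its projection to $\Lambda$ is thus a root of
square $2$, and hence a real root.

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Lemma~\ref{lem:arm} with $l=e_i-1$ gives a block of size
$\lfloor e_i/2\rfloor$ over each $y_i$. So the capacity is at least $\si$.

For $Y\not\simeq\bbP^1$ we follow \cite[Section~1]{Pan}. An
indecomposable sheaf is a vector bundle or has finite length. If $V$ is
a nonzero vector bundle, the trace splits $R\Gamma(Y,\calO_Y)$ off
$\RHom(V,V)$. This summand has dimension greater than one, whether $Y$
is affine or projective of positive genus. Thus every exceptional
object is supported at one point. By \cite[Lemmas~1.1 and~1.2]{Pan}, a
block supported at a point of weight $e$ has at most
$\lfloor e/2\rfloor$ members. Indeed, its classes give orthogonal roots
of $A_{e-1}$. The capacity is therefore $\si$.

Now let $Y=\bbP^1$, and let $E_1,\ldots,E_m$ be a block. The map
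$x\mapsto\sum_a\chi(E_a,x)[E_a]$ retracts $K_0(\calY)$ onto the span
$\widetilde L$ of the $[E_a]$. Hence $K_0(\calY)/\widetilde L$ is free.
If $L$ is the image of $\widetilde L$ in $\Lambda$, then $\Lambda/L$ is
the quotient of this free group by the single element $\delta$, so its
torsion is cyclic. Lemma~\ref{lem:roots} applies, and there are three
possibilities for the resulting subgraph.

If it has type $mA_1$ and avoids the centre, then $m\leq\si$. If it has
type $mA_1$ and contains the centre, then
\[
 m\leq1+\sum_i\left\lfloor\frac{e_i-1}2\right\rfloor=\si+1-k.
\]
If it has a component $D_4$, that component consists of the centre and
the vertices $(i,1)$ for $i$ in a set $P$ of three indices. No other
vertex of the subgraph is adjacent to these four. Hence
\[
 m\leq4+\sum_{i\in P}\left(\left\lfloor\frac{e_i}2\right\rfloor-1\right)
 +\sum_{i\notin P}\left\lfloor\frac{e_i-1}2\right\rfloor
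 =\si+1-\#\{i\notin P\mid e_i\text{ is even}\}.
\]
In every case $m\leq\si+1$, and equality requires $k=0$ or
$k\leq3\leq b$.

Conversely, if $k=0$, then $\calY$ is obtained from $\bbP^1$ by
inserting the even lengths $e_i-1$. If $k\leq3\leq b$, number the points
so that $e_i$ is odd for $i\geq4$. Then $\calY$ is obtained from the
curve of type $(2,2,2)$ by inserting
\begin{equation}\label{eq:klein}
 \text{length }e_i-2\text{ over }y_i\quad(i\leq3),\qquad
 \text{length }e_i-1\text{ over }y_i\quad(i\geq4).
\end{equation}
Both insertions are balanced, and Proposition~\ref{prop:three} provides
a block of size $\si+1$.
\end{proof}

\section{Decompositions with prescribed block sizes}
\label{sec:blocks}

For an orbifold curve $\calY$, put $\ep=1$ if
\begin{equation}\label{eq:wild}
 Y\simeq\bbP^1,\qquad\sum_i(1-e_i^{-1})>2,\qquad k\leq3,
\end{equation}
and $\ep=0$ otherwise. By Riemann--Hurwitz, this agrees with the
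definition in Theorem~\ref{thm:main} when $\calY=[C/G]$. This section
proves the following statement.

\begin{thm}\label{thm:blocks}
Let $n_1,\ldots,n_p$ be nonnegative integers with sum $N$. Then
$\Db(\calY)$ has a semiorthogonal decomposition whose components are
equivalent, in some order, to
\[
 \Db(Y),\ \Db(\bbC^{n_1}),\ \ldots,\ \Db(\bbC^{n_p})
\]
if and only if $n_j\leq\si+\ep$ for all $j$.
\end{thm}

\subsection{Torsion blocks}
The passage from colourings to blocks in the next proof is that of
\cite[Lemma~4.2]{Pan}. We apply it to all branch points at once.

\begin{lem}\label{lem:colour}
The decomposition in Theorem~\ref{thm:blocks} exists if $n_j\leq\si$
for all $j$.
\end{lem}
\begin{proof}
Let $Q$ be the disjoint union of paths with $e_i-1$ vertices. We claim
that $Q$ has a proper colouring in which colour $j$ occurs $n_j$ times.
We may assume that $n_1$ is the largest multiplicity.

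In a proper two-colouring of $Q$, the first colour can occur any number
of times between $N-\si$ and $\si$: exchange the colours on the paths
with an odd number of vertices, one path at a time. If $n_1\geq N-\si$,
take the first colour class of size $n_1$ and subdivide the second.

Otherwise every $n_j$ is at most $\lceil N/2\rceil-1$. Join the paths
into one path with vertices $1,\ldots,N$, and list them in the order
$1,3,5,\ldots,2,4,6,\ldots$. Adjacent vertices are at least
$\lceil N/2\rceil-1$ places apart in this list. So the colouring by
consecutive segments of sizes $n_1,\ldots,n_p$ is proper.

Orient each edge of $Q$ towards its larger colour. The vertex simples of
one colour form a block, and these blocks, ordered by colour, decompose
$\Db(\rep Q)$. Reflection functors show that $\Db(\rep Q)$ is
independent of the orientation \cite[Chapter~I, \S5]{Happel}. The lemma
follows from \eqref{eq:standard}.
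\end{proof}

\subsection{Another copy of the projective line}

\begin{lem}\label{lem:mutation}
Let $\calT=\langle\{V_1,V_2\},\calF\rangle$ be generated by two blocks.
Suppose that $\RHom(V_a,F)$ lies in degree zero for $a=1,2$ and all
$F\in\calF$, and that
\begin{equation}\label{eq:two}
 \sum_{F\in\calF}\dim\Hom(V_1,F)\cdot\dim\Hom(V_2,F)=2.
\end{equation}
Then $\calT=\langle\calF',\calA\rangle$, where $\calF'$ is a block and
$\calA\simeq\Db(\bbP^1)$.
\end{lem}
\begin{proof}
Mutate each $F\in\calF$ to the left through $V_1$, using the triangle
\[
 \Hom(V_1,F)\ox V_1\longrightarrow F\longrightarrow F'.
\]
The objects $F'$ form a block $\calF'$, and
$\calT=\langle V_2,\calF',V_1\rangle$. The triangle gives
\[
 \RHom(V_2,F')=\Hom(V_2,F),\qquad
 \RHom(F',V_1)=\Hom(V_1,F)^\vee[-1].
\]
Next mutate $V_2$ to the right through $\calF'$, using
\[
 V_2'\longrightarrow V_2\longrightarrow
 \bigoplus_{F\in\calF}\Hom(V_2,F)^\vee\ox F'.
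\]
Then $\calT=\langle\calF',V_2',V_1\rangle$. Since $\RHom(V_2,V_1)=0$,
\[
 \RHom(V_2',V_1)=\bigoplus_{F\in\calF}\Hom(V_2,F)\ox\Hom(V_1,F)^\vee
 =\bbC^2.\qedhere
\]
\end{proof}

\begin{prp}\label{prop:wild}
If \eqref{eq:wild} holds, then $\Db(\calY)$ has a semiorthogonal
decomposition into a block of size $\si+1$, a copy of $\Db(\bbP^1)$ and
one further block, in some order.
\end{prp}
\begin{proof}
In each of three cases we choose a balanced insertion and start from the
decomposition $\langle\calE,\calV,\calF\rangle$ of
Proposition~\ref{prop:three}, omitting $\iota$ from the notation. It
suffices to decompose $\langle\calV,\calF\rangle$ into a copy of
$\Db(\bbP^1)$ and a block.

Let $U$ be the standard representation of $\widetilde\Gamma$. For a
simple sheaf $T'$, the dimension of $\Hom(\rho\ox\calO(1),T')$ is the
multiplicity of the corresponding character of the stabilizer in the
fibre. The factor $\calO(1)$ shifts these characters in the same way for
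every $\rho$. So the dimensions can be read from the eigenvalues on
$\rho$ of a lift to $\widetilde\Gamma$ of a generator of the stabilizer.

\smallskip\noindent\emph{Case 1: $b\geq4$.}
Take $\Gamma=(\bbZ/2)^2$ and the insertion \eqref{eq:klein}. The only odd
representation of the quaternion group is $U$, so $\calV$ consists of
one bundle $V$ of rank two. The point $y_4$ has weight one in $\calY'$.
The corresponding member $T\in\calF$ therefore satisfies
$\RHom(V,T)=\bbC^2$. Thus $\langle V,T\rangle\simeq\Db(\bbP^1)$, and
$\calF\smallsetminus\{T\}$ is the remaining block.

\smallskip\noindent\emph{Case 2: $b=3$, and the weights do not include
both $2$ and $3$.}
By \eqref{eq:wild}, we can number the weights so that $e_3\geq4$ and
either $e_1,e_2\geq3$, or $e_1=2$ and $e_2\geq5$. Take $\Gamma$ dihedral
of order eight, with weights $2,2,4$ at $y_1,y_2,y_3$. In the first
alternative, insert length $e_1-2$ over $y_1$ and length $e_2-2$ over
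$y_2$. In the second, insert lengths $2$ and $e_2-4$ at the two simple
sheaves over $y_2$. In both, insert length $e_3-4$ over $y_3$.

The group $\widetilde\Gamma$ is generalized quaternion of order sixteen.
It has two odd representations, both of dimension two, giving bundles
$V_1,V_2$. At a point of weight two the eigenvalues on both are
$\pm\sqrt{-1}$. At the point of weight four they are $\xi^{\pm1}$ on one
and $\xi^{\pm3}$ on the other, for a primitive eighth root of unity
$\xi$. Hence each of the two insertions over points of weight two
contributes $1$ to the sum in \eqref{eq:two}, and the insertion over
$y_3$ contributes $0$. Lemma~\ref{lem:mutation} applies.

\smallskip\noindent\emph{Case 3: the weights are $(2,3,e)$.}
Here $e\geq7$ by \eqref{eq:wild}. Take $\Gamma=S_4$. The odd
representations of the binary octahedral group, and their eigenvalues
at the point of weight four, are
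\[
 U:\ \xi^{\pm1},\qquad
 \Sym^3U:\ \xi^{\pm1},\xi^{\pm3},\qquad
 U\ox\mathrm{sgn}:\ \xi^{\pm3}.
\]
Call the resulting bundles $V_1,V_2,V_3$. Insert lengths $2$ and $e-6$
at the two simple sheaves corresponding to $\xi$ and $\xi^{-1}$. Then
$V_3$ is completely orthogonal to $\calF$, so $\calF\cup\{V_3\}$ is a
block. For this block and the pair $V_1,V_2$, each insertion contributes
$1$ to the sum in \eqref{eq:two}, and nothing else contributes.
Lemma~\ref{lem:mutation} applies again.

\smallskip
Since \eqref{eq:wild} forces $b\geq3$, these cases are exhaustive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
If all $n_j\leq\si$, use Lemma~\ref{lem:colour}. If $\ep=1$ and, say,
$n_1=\si+1$, use Proposition~\ref{prop:wild}. The second block has size
$N-n_1$, because $K_0(\calY)$ has rank $N+2$. Subdivide it into blocks
of sizes $n_2,\ldots,n_p$.

Conversely, suppose that a decomposition exists. Theorem~\ref{thm:capacity}
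gives $n_j\leq\si+\ep$, except possibly when $Y=\bbP^1$ and
$\sum_i(1-e_i^{-1})\leq2$. In that case $\Delta$ is a Dynkin or extended
Dynkin diagram, so the symmetrized Euler form is positive semidefinite.
Let $z$ be the class of a point sheaf in the component $\Db(\bbP^1)$.
It is nonzero and $\chi(z,z)=0$, so it lies in the radical of the
symmetrized form. Let $E_1,\ldots,E_m$ be one of the blocks. By
semiorthogonality one of $\chi(z,E_a)$ and $\chi(E_a,z)$ vanishes, and
hence both do. It follows that $z,[E_1],\ldots,[E_m]$ are independent
and span an isotropic subspace for the alternating form
$\chi(x,y)-\chi(y,x)$.

In the basis \eqref{eq:kzero}, the alternating form pairs $\delta$
nontrivially with $\alpha_*$ and with no other basis vector. On the
$\alpha_{i,j}$ it is the skew adjacency form of a union of paths, which
has rank $2\sum_i\lfloor(e_i-1)/2\rfloor=2(N-\si)$. Its rank on
$K_0(\calY)$ is therefore at least $2+2(N-\si)$. We obtain
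\[
 m+1\leq(N+2)-(1+N-\si)=\si+1,
\]
so $m\leq\si$.
\end{proof}

\section{Proof of the criterion}
\label{sec:criterion}

We return to an effective action of $G$ on $C$. Choose an inertia group
$H_i$ over each branch point; it is cyclic of order $e_i$. The map
$aH_i\mapsto a^{-1}ga$ identifies the $C_G(g)$-orbits in $(G/H_i)^g$ with
the elements of $[g]\cap H_i$. Hence, as in \cite[Remark~4.3.2]{PV},
\begin{equation}\label{eq:count}
 n_g=\sum_i|[g]\cap H_i|,\qquad\sum_{[g]\ne[1]}n_g=N.
\end{equation}
Write $\varphi$ for Euler's function.

\begin{lem}\label{lem:rational}
Let $g\ne1$ have order $d$, and suppose that $n_g>\si$.
\begin{enumerate}
\item The element $g$ is rational, and $d$ is odd and equals some $e_i$.
Moreover $n_g=c\,\varphi(d)$, where at least $c$ of the $e_i$ are
divisible by $d$.
\item If $C$ is projective of genus $\gamma$, then
$2\gamma\geq(n_g-2)(d-1)$.
\item If $Y\simeq\bbP^1$, then $\si\geq(d+3)/2$ and $\gamma\geq2$.
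\end{enumerate}
\end{lem}
\begin{proof}
Let $a=[N_G(\langle g\rangle):C_G(g)]$, a divisor of $\varphi(d)$. A
cyclic group has at most one subgroup of order $d$, so each
$|[g]\cap H_i|$ is $0$ or $a$. Since $n_g>\si$, there is an index $i$
with $d\mid e_i$ and $a>e_i/2$. From $e_i/2<a\leq\varphi(d)<d$ we get
$e_i=d$ and $a=\varphi(d)$, and also that $d$ is odd. This proves (1).

The element $g$ has at least $n_g$ fixed points. Riemann--Hurwitz for
$C\to C/\langle g\rangle$ gives $2\gamma-2\geq-2d+n_g(d-1)$, which is (2).

By (1), the group $G$ is not abelian. If $Y\simeq\bbP^1$, then $G$ is
generated by $b-1$ elements, so $b\geq3$ and $\si\geq(d-1)/2+2$. In
particular $n_g\geq4$, and (2) gives $\gamma\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). Assume (2), so that $n_g\leq\oc(\Db_G(C))$.
If $n_g>\si$, then Theorem~\ref{thm:capacity} shows that $n_g=\si+1$,
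$Y\simeq\bbP^1$ and $k\leq3$. Lemma~\ref{lem:rational}(3) then gives
$\ep=1$. Thus (2) implies (3). Finally, (3) implies (1) by
\eqref{eq:count} and Theorem~\ref{thm:blocks}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We specify covers by their monodromy, using Riemann's existence theorem.
Let $r\in S_3$ be a three-cycle and $s$ a transposition. An $S_3$ action
with $v$ branch points of order three has $n_r=2v$.

(1) Every power of $r$ is a commutator $[s,r^j]$. So for each $v\geq1$
an elliptic curve has a connected $S_3$-cover with exactly $v$ branch
points, all of order three. Its genus is $2v+1$, and $n_r=2v>v=\si+\ep$.
Next, the tuple $(s,sr^{-v},r,\ldots,r)$ with $v$ copies of $r$ defines
a connected $S_3$-cover of $\bbP^1$ of genus $2v-2$. For $v\geq4$ it has
$n_r=2v>v+3=\si+\ep$. These two families give counterexamples of every
odd genus at least three and every even genus at least six.

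Conversely, suppose that $\gamma\leq4$ and $n_g>\si+\ep$, and use the
notation of Lemma~\ref{lem:rational}. Since $g$ is rational, the order of
$N_G(\langle g\rangle)$ is divisible by $d\varphi(d)$.

If $Y$ has positive genus, Riemann--Hurwitz gives
\[
 6\geq2\gamma-2\geq|G|(1-d^{-1})\geq\varphi(d)(d-1).
\]
Hence $d=3$ and $G=S_3$. The branch point of order three contributes $4$
to $2\gamma-2$. A second branch point would add at least $3$, and
$\genus(Y)\geq2$ would add at least $12$. So $Y$ is elliptic and
$\gamma=3$. In the other direction, Riemann--Hurwitz shows that any
$S_3$ action in genus three with elliptic quotient has a single branch
point, of order three. It is therefore a counterexample.

It remains to exclude $Y\simeq\bbP^1$. Here $n_g\geq(d+5)/2$ and
$(n_g-2)(d-1)\leq8$. Thus $d=3$ and $n_g=2c$ with $c\leq3$. An order
$e_i$ contributes at least $1$ to $\si$, and at least $3$ if it is
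divisible by $6$. Hence $c+k\leq\si<2c$, so $k\leq2$ and $\ep=1$. Now
$2c>\si+1\geq4$ forces $c=3$, $\si\leq4$ and $\gamma=4$. The type must
be $(3,3,3)$, $(3,3,3,3)$ or $(2,3,3,3)$. The first has $\gamma=1$. The
second has $|G|=9$, which is not divisible by $6$. The third has
$|G|=12$, so one of $N_G(\langle g\rangle)$ and $C_G(g)$ has index two.
This is impossible, because $G$ is generated by three elements of order
three.

(2) Necessity is Lemma~\ref{lem:rational}(1). For sufficiency, powers of
a rational element are rational, so $G$ has a rational element $g$ of
odd prime order $p$. Choose generators $g_1,\ldots,g_h$ of $G$. On a
curve of genus $h$, give the $j$th handle the monodromy $(g_j,1)$, and
give two branch points the monodromies $g$ and $g^{-1}$. The resulting
$G$-cover has $n_g=2(p-1)>p-1=\si+\ep$.

(3) Here $\si=5$ and $\ep=1$. A nonidentity class meets at most one
$H_i$, so $n_g\leq6$.
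\end{proof}

\begin{rmk}
The cover of $\bbP^1$ above with $v=3$ has genus four and type
$(2,2,3,3,3)$, and $n_r=6=\si+1$. It satisfies the conjecture. However,
both orthogonals to the pullback of $\Db(Y)$ consist of torsion objects,
and a torsion block has at most five members. So no decomposition of the
conjectured form has this pullback as its identity component.
\end{rmk}

\begin{rmk}
Projectivity is needed in Corollary~\ref{cor:main}(1). Let $S_3$ act on
$\bbP^1\smallsetminus\{t^6=1\}$ by $t\mapsto e^{2\pi i/3}t$ and
$t\mapsto t^{-1}$. Then $n_r=2$ and $\si+\ep=1$, so the conjecture fails
for this affine rational curve.
\end{rmk}

\section{Toric counterexamples}
\label{sec:toric}

In this section $G=S_3=\langle r,s\rangle$ and $\om=e^{2\pi i/3}$.

\subsection{Hermitian Euler forms}
Let $\calT$ have finite-dimensional total Ext spaces. Extend $\chi$ to
$K_0(\calT)\ox\bbC$, antilinearly in the first variable and linearly in
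the second. For $\ze\in\bbC$, consider the Hermitian form
\[
 q_\ze(x)=\re\bigl(\ze\,\chi(x,x)\bigr).
\]
Let $\ind_\ze(\calT)$ be the supremum of the dimensions of subspaces on
which $q_\ze$ is positive definite. This is modelled on the
Levine--Tristram signatures of a Seifert form \cite{Tristram}. The
symmetric and alternating parts of $\chi$ were used to obstruct
embeddings in \cite{BR} and \cite[Lemma~5.1]{Pan}.

A fully faithful functor $\calT'\to\calT$ preserves $q_\ze$, and is
therefore injective on positive definite subspaces. Hence
$\ind_\ze(\calT')\leq\ind_\ze(\calT)$. Also, if $q_\ze\leq0$ on a
subspace defined by $c$ linear conditions, then $\ind_\ze(\calT)\leq c$.

We record two elementary computations. A class $x$ of rank $a$ and degree
$d$ on $\bbP^1$ has $\chi(x,x)=|a|^2+\bar ad-a\bar d$. Taking $a=1$ and
a suitable imaginary $d$ gives
\begin{equation}\label{eq:line}
 \ind_\ze\bigl(\Db(\bbP^1)\bigr)\geq1\qquad\text{if $\ze$ is not real.}
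\end{equation}
On a smooth projective surface of Picard number $\rho$, classes of rank
zero satisfy $\chi(x,y)=-\overline{c_1(x)}\cdot c_1(y)$. By the Hodge
index theorem, there are therefore classes with
\begin{equation}\label{eq:hodge}
 \chi(w_j,w_l)=\delta_{jl}\qquad(1\leq j,l\leq\rho-1).
\end{equation}

Now let $G$ act on a smooth projective variety $X$ so that $X^r$ and
$X^s$ are divisors. Let $Z$ be a component of $X^g$, where $g$ is $r$ or
$s$. Write $\lambda_Z$ for the eigenvalue of $g$ on the conormal bundle
and $\nu_Z$ for the first Chern class of the normal bundle. For an
equivariant bundle $E$, put $\ch_Z(E)=\sum_\mu\mu\,\ch(E_\mu)$, where
$E_\mu$ is the $\mu$-eigenbundle of $g$ in $E|_Z$, and extend linearly.
Averaging the holomorphic Lefschetz formula \cite[Section~4]{AS} over
$G$ gives
\begin{equation}\label{eq:lefschetz}
 \chi(x,x)=\frac16I_X(x)+\frac12\sum_{Z\subset X^s}I_Z(x)
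 +\frac13\sum_{Z\subset X^r}I_Z(x),
\end{equation}
where
\[
 I_X(x)=\int_X\overline{\ch(x)}^{\,\vee}\ch(x)\td(X),\qquad
 I_Z(x)=\int_Z\frac{\overline{\ch_Z(x)}^{\,\vee}\ch_Z(x)\td(Z)}
 {1-\lambda_Ze^{-\nu_Z}}.
\]
Here ${}^\vee$ multiplies $H^{2j}$ by $(-1)^j$.

\subsection{The actions}
On the torus $(\bbC^\times)^n$, let $r$ multiply the first coordinate by
$\om$ and let $s$ invert it. Call a ray in $\bbZ^n$ \emph{marked} if its
primitive generator is congruent to $\pm(1,0,\ldots,0)$ modulo three.
Call a smooth projective fan \emph{adapted} if it is invariant under the
sign change of the first coordinate and every maximal cone has a marked
ray.

\begin{lem}\label{lem:fan}
Let $X$ be the toric variety of an adapted fan. The action of $G$
extends to $X$, and all fixed quotients are smooth. The locus $X^r$ is
the disjoint union of the divisors of the marked rays, and it equals
its fixed quotient. The involution $s$ exchanges the components with
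$\lambda_Z=\om$ and those with $\lambda_Z=\om^2$. Finally,
$X^s=\{\pm1\}\times X_0$, where $X_0$ is the toric variety of the cones
contained in $0\times\mathbb R^{n-1}$.
\end{lem}
\begin{proof}
The action extends because $r$ lies in the torus and $s$ preserves the
fan. On the chart of a maximal cone, with the marked ray listed first,
$r$ acts as $\operatorname{diag}(\om^{\pm1},1,\ldots,1)$. This describes
$X^r$. The relation $srs=r^{-1}$ gives the assertion on $\lambda_Z$, and
shows that no point of $X^r$ is fixed by a transposition.

A smooth cone cannot have two distinct generators $v$ and $sv$, since
they are congruent modulo two. Every $s$-invariant cone therefore lies
in $0\times\mathbb R^{n-1}$. Thus $X^s$ is contained in the open subset
$\bbC^\times\times X_0$, where it equals $\{\pm1\}\times X_0$.

All stabilizers are consequently cyclic and generated by
pseudoreflections, so $X/G$ is smooth. The centralizers
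$\langle r\rangle$ and $\langle s\rangle$ act trivially on the smooth
varieties $X^r$ and $X^s$.
\end{proof}

To prove Theorem~\ref{thm:toric}, it now suffices to find, in every
dimension $n\geq2$, an adapted fan and a number $\ze$ with
\begin{equation}\label{eq:gap}
 \ind_\ze\bigl(\Db(X^r)\bigr)>\ind_\ze\bigl(\Db_G(X)\bigr).
\end{equation}

\begin{prp}\label{prop:surface}
Let $X$ be the complete toric surface with the twenty rays
\[
 (\pm1,0),\ (\pm1,\pm1),\ (\pm2,\pm3),\ (\pm1,\pm2),\
 (\pm1,\pm3),\ (0,\pm1).
\]
Its fan is adapted, and \eqref{eq:gap} holds for $\ze=\om-1$.
\end{prp}
\begin{proof}
In the first quadrant the rays occur in the order listed, and
consecutive generators have determinant one. So $X$ is smooth and
projective. The marked rays are $(\pm1,0)$, $(\pm2,\pm3)$ and
$(\pm1,\pm3)$, and they alternate with the unmarked ones. Thus the fan
is adapted, $X^r$ consists of ten copies of $\bbP^1$, and $X^s$ consists
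of two. The relations
\[
 (1,1)+(1,-1)=2(1,0),\quad(1,1)+(1,2)=(2,3),\quad(1,2)+(0,1)=(1,3)
\]
show that each component of $X^r$ has self-intersection $-2$ or $-1$.
By \eqref{eq:line}, the left side of \eqref{eq:gap} is at least $10$.

For a fixed curve $Z$, write $\ch_Z(x)=a+d\,[\mathrm{pt}]$ and
$\lambda=\lambda_Z$. Expanding the integrand gives
\[
 (1-\lambda)I_Z(x)=\bar ad-a\bar d
 +|a|^2\Bigl(1-\frac{\lambda}{1-\lambda}\,Z^2\Bigr).
\]
In particular $I_Z(x)=0$ when $a=0$. The real part of
$\lambda/(1-\lambda)$ is $-\frac12$. For the five curves with
$\lambda=\om$, we therefore have
\[
 \re\bigl(\ze I_Z(x)\bigr)=-|a|^2\bigl(1+\tfrac12Z^2\bigr)\leq0
 \qquad\text{for all }x.
\]

Impose the condition $a=0$ on the other five components of $X^r$ and on
the two components of $X^s$. Impose also $\rank x=0$ and
$c_1(x)\cdot A=0$ for an ample class $A$. Then
$I_X(x)=-\overline{c_1(x)}\cdot c_1(x)\geq0$ by the Hodge index theorem.
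Since $\re\ze<0$, every term of \eqref{eq:lefschetz} contributes a
nonpositive amount to $q_\ze(x)$. We have imposed nine linear
conditions, so the right side of \eqref{eq:gap} is at most $9$.
\end{proof}

\begin{prp}\label{prop:threefold}
There is an adapted fan of dimension three for which \eqref{eq:gap}
holds with $\ze=i(1-\om)$.
\end{prp}
\begin{proof}
Start with the product of the preceding surface and $\bbP^1$. Put
$u=(1,1,0)$ and $w=(0,0,1)$. Perform successive star subdivisions at
$u+w,2u+w,\ldots,mu+w$, and at their images under $s$. Each step blows
up a torus-invariant curve, so the result $X$ is smooth and projective.
Below, $O(1)$ denotes a quantity bounded independently of $m$.

The cone spanned by $u$ and $w$ lies in two maximal cones, whose third
rays are $(1,0,0)$ and $(2,3,0)$. Both are marked, so the new fan is
adapted. The new rays are unmarked. The Picard numbers of the four
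components of $X^r$ with rays $(\pm1,0,0)$ and $(\pm2,3,0)$ increase by
$m$. The other components of $X^r$, and those of $X^s$, do not change.
Since $\re\ze>0$, formula \eqref{eq:hodge} shows that the left side of
\eqref{eq:gap} is at least $4m$.

For the right side, impose the following conditions on $x$.
\begin{itemize}
\item Require $\rank x=0$ and $c_1(x)=0$. The exceptional divisors are
exchanged in pairs, so $\dim H^2(X,\bbC)^G=m+O(1)$, and these are
$m+O(1)$ conditions. They give $I_X(x)=0$ for degree reasons.
\item Require $\ch_Z(x)=0$ on the components of $X^s$ and on the
components of $X^r$ with $\lambda_Z=\om^2$. Exactly two of the four
surfaces above are of this kind, so these are $2m+O(1)$ conditions.
\item On the five components with $\lambda_Z=\om$, require that the
$H^0$-part of $\ch_Z(x)$ vanish. If $c$ is its $H^2$-part, then
$\ze I_Z(x)=-i\,\bar c\cdot c$ is purely imaginary.
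\end{itemize}
By \eqref{eq:lefschetz}, the form $q_\ze$ vanishes on the resulting
subspace. So the right side of \eqref{eq:gap} is at most $3m+O(1)$, and
the inequality holds for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
By the two propositions, it is enough to pass from dimension $n$ to
dimension $n+2$. Suppose that $X$ has an adapted fan and satisfies
\eqref{eq:gap}. Let $S$ be a smooth projective toric surface of Picard
number $\rho$, with trivial action. The fan of $X\times S$ is adapted,
and $(X\times S)^r=X^r\times S$.

Let $\calT$ be $\Db_G(X)$ or $\Db(X^r)$, and let $\calT_S$ be the
corresponding category for the product. Since $S$ has a full exceptional
collection, $K_0(\calT_S)=K_0(\calT)\ox K_0(S)$, with the product Euler
pairing. By the Lefschetz and Riemann--Roch formulas, the pairing on
$K_0(\calT)\ox\bbC$ factors through a finite-dimensional quotient $H$.
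The space $K_0(S)\ox\bbC$ has dimension $\rho+2$. By \eqref{eq:hodge},
$H\ox K_0(S)$ contains an orthogonal sum of $\rho-1$ copies of $H$ with
codimension $3\dim H$. Therefore
\[
 (\rho-1)\ind_\ze(\calT)\leq\ind_\ze(\calT_S)
 \leq(\rho-1)\ind_\ze(\calT)+3\dim H.
\]
It follows that $X\times S$ satisfies \eqref{eq:gap} when $\rho$ is
large.
\end{proof}

\section{Further questions}
\label{sec:questions}
Theorem~\ref{thm:main} decides the conjecture in dimension one. In higher
dimension we have counterexamples but no classification.
\begin{enumerate}
\item Which finite groups satisfy Conjecture~\ref{conj} for all actions
in all dimensions? By Corollary~\ref{cor:main}(2), such a group has no
nonidentity rational element of odd order.
\item Does the conjecture fail for some action on a Fano variety?
\end{enumerate}

\end{document}
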